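\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\D}{\mathcal{D}}
\newcommand{\tphi}{\tilde\varphi}
\newcommand{\tpsi}{\tilde\psi}
\DeclareMathOperator{\sgn}{sign}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremintro}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[A near-best greedy algorithm in $L_1$]{On a Near-Best Greedy Algorithm for Wavelet Bases in $L_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We define a thresholding algorithm with a correction step for the multivariate Haar basis and for compactly supported H\"older continuous wavelet bases in $L_1$. For every $f\in L_1$, its error with $Cm$ terms is at most a constant multiple of the error of best $m$-term approximation. This yields a description of the $m$-term approximation spaces in $L_1$. For the continuous wavelets, we also show that every weak thresholding greedy algorithm diverges.
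\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $(\psi_\alpha)$ be a semi-normalized basis of a Banach space, with coefficient functionals $(c_\alpha)$. Let $\Sigma_m$ be the set of linear combinations of at most $m$ basis elements, and put
\[
\sigma_m(f):=\inf_{g\in\Sigma_m}\|f-g\|.
\]
Given $0<t\le1$, a \textit{weak thresholding greedy algorithm} (WTGA) chooses increasing sets $\Lambda=\Lambda_m$ of $m$ indices such that
\begin{equation}\label{eq:weak}
\min_{\alpha\in\Lambda}|c_\alpha(f)|\ge t\sup_{\alpha\notin\Lambda}|c_\alpha(f)|,
\end{equation}
and approximates $f$ by $\sum_{\alpha\in\Lambda_m}c_\alpha(f)\psi_\alpha$. The case $t=1$ is the \textit{Thresholding Greedy Algorithm} (TGA); see \cite{KT}. Temlyakov \cite{T} proved that, for the Haar basis and other wavelet bases of $L_p$ with $1<p<\infty$, the error of the TGA is at most $C\sigma_m(f)$. In this range of $p$, the rate of decay of $\sigma_m(f)$ can be read off from the number of coefficients above each threshold \cite{DJP,De}.

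Both facts fail for $p=1$, which is a natural metric for image compression \cite{DJL}. For the Haar basis the constant in Temlyakov's inequality grows linearly in $m$ \cite{O}, and the TGA can diverge \cite{DKW}; see \cite{GK} for other systems. Gogyan \cite{G} found a convergent WTGA for the Haar basis of $L_1[0,1]$, and Dilworth, Gogyan and Kutzarova \cite{DGK} found one for $L_1[0,1]^d$. These theorems concern the Haar basis only, and they do not compare the error with $\sigma_m(f)$. In fact, by \cite{DKSW}, a branch greedy algorithm can satisfy Temlyakov's inequality only for a greedy basis, and $L_1$ has none.

Our goal is a substitute for Temlyakov's theorem at $p=1$. For the Haar basis and for every compactly supported H\"older continuous wavelet basis, in any dimension, we construct approximants $G_m(f)\in\Sigma_m$ such that
\begin{equation}\label{eq:intro}
\|f-G_{Cm}(f)\|_1\le C\sigma_m(f)\qquad(f\in L_1,\ m\ge0).
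\end{equation}
Here $C$ is an integer that depends only on the basis. For a given threshold the algorithm makes one pass from fine to coarse scales, at a cost proportional to that of the fast wavelet transform. Counting the terms that it keeps characterizes the approximation spaces, by the same formula as for $p>1$. We do not obtain \eqref{eq:intro} with exactly $m$ terms on the left.

The obstacle is a narrow spike of mass $\mu$. It has norm $|\mu|$, but it has coefficients of order $|\mu|$ on arbitrarily many scales. Keeping all of them wastes terms, while keeping some of them may create a large error. Our remedy is to alter the function during the pass. Whenever a coefficient exceeds the threshold $\lambda$, the algorithm keeps it, guesses the position and sign of a spike, and removes a mass $s\lambda$ there before going on to coarser scales. A true spike is thus used up after about $|\mu|/(s\lambda)$ steps. The guess may be wrong, but we show that the wrong guesses can be charged to a best approximant.

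The closest earlier results known to us are the following. For discrete signals of length $n$, Guha and Harb \cite{GH} gave a greedy algorithm for compactly supported wavelets whose $\ell_1$ error is within a factor $O(\log n)$ of the best. For the Haar basis they gave a polynomial time approximation scheme based on dynamic programming. Binev and DeVore \cite{BD} proved inequalities like \eqref{eq:intro} for approximation restricted to trees. The idea of passing errors from one scale to another is used, for the uniform norm, in the push-the-error algorithm \cite{DPY,DP}. Our counting of cubes is related to the ring partitions of \cite{CDPX} and to the well-separated pairs of \cite{CK}. The charging argument is modelled on the potential method for online migration problems \cite{BS}.

Section~2 contains the algorithm and the Main Theorem. In Section~3 we show that an integrable function looks like a single point mass on all but a few dyadic cubes. This is used in both key lemmas: a norm estimate in Section~4 and a bound for the number of terms in Section~5. The Main Theorem and the description of the approximation spaces are proved in Section~6. Section~7 shows that a correction step is needed. In particular, the convergence theorem of \cite{DGK} fails for every continuous wavelet basis considered here.

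\section{Wavelet Systems, Definition of the Algorithm, and Main Theorem}

All functions are real-valued, and $\|\cdot\|$ is the norm of $L_1(\Omega)$. We treat two cases together. In both, $1\le e\le 2^d-1$.

\begin{itemize}
\item[(H)] $\Omega=[0,1)^d$, $\varphi=\tphi=\chi_\Omega$, and $\psi^{(e)}=\tpsi^{(e)}$ are the $\pm1$-valued Haar functions of $\Omega$. The distance $\rho(x,y)$ between distinct points is the side length of the smallest dyadic cube containing both.
\item[(W)] $\Omega=\mathbb R^d$, and $\varphi,\psi^{(e)}$ and $\tphi,\tpsi^{(e)}$ are the scaling functions and wavelets of two biorthogonal dyadic multiresolution analyses, with $\int\varphi=\int\tphi=1$. They are bounded and compactly supported, and $\tphi,\tpsi^{(e)}$ are H\"older continuous. Here $\rho(x,y)=\max_i|x_i-y_i|$.
\end{itemize}
Case (W) includes the tensor product Daubechies systems other than the Haar system; see \cite{Da}.

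For $j\ge0$, let $\D_j$ be the set of cubes $I=2^{-j}(n+[0,1)^d)\subset\Omega$ with $n\in\mathbb Z^d$. We call $j$ the \textit{level} of $I$, and write $\ell(I):=2^{-j}$ and $x_I:=2^{-j}n$. Let $B(x,r)$ be the closed $\rho$-ball. A cube of $\D_j$ has diameter at most $2^{-j}$. A ball of radius $R2^{-j}$ has measure at most $(2R2^{-j})^d$ and meets at most $(2R+2)^d$ cubes of $\D_j$. Put
\[
\varphi_I(x):=2^{jd}\varphi(2^jx-n),\qquad \tphi_I(x):=\tphi(2^jx-n),
\]
and define $\psi^{(e)}_I$ and $\tpsi^{(e)}_I$ in the same way. The basis $(\psi_\alpha)$ consists of the wavelets $\psi_I^{(e)}$ of all levels and the functions $\varphi_I$ with $I\in\D_0$. Its coefficients are $c_\alpha(f)=\langle f,\tpsi_\alpha\rangle$.

We use the standard properties of these systems. The operators
\[
P_jf:=\sum_{I\in\D_j}\langle f,\tphi_I\rangle\varphi_I
\]
are uniformly bounded on $L_1$, they converge strongly to the identity, and $P_iP_j=P_{\min(i,j)}$. The function $(P_{j+1}-P_j)f$ is the part of level $j$ of the wavelet expansion of $f$. Also,
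\begin{equation}\label{eq:unity}
\int\varphi_I=1,\qquad \sum_{I\in\D_j}\tphi_I=1.
\end{equation}
Fix $A\ge2$ and $0<\gamma\le1$ with the following property. If $I\in\D_j$, if $u$ is $\varphi_I$ or $\psi_I^{(e)}$, and if $\tilde u$ is $\tphi_I$ or $\tpsi_I^{(e)}$, then $u$ and $\tilde u$ vanish outside $B(x_I,A2^{-j})$, and
\begin{equation}\label{eq:size}
\begin{gathered}
|u|\le A2^{jd},\qquad \|u\|\le A,\qquad |\tilde u|\le A,\\
|\tilde u(x)-\tilde u(y)|\le A\bigl(2^j\rho(x,y)\bigr)^\gamma .
\end{gathered}
\end{equation}
In case (H) the last inequality holds because of the choice of $\rho$.

The algorithm has two parameters, an integer $k\ge1$ and a step size $0<s\le1$. A wavelet is \textit{attached} to $I\in\D_j$ if its cube lies in $I$ and its level is one of $j,\dots,j+k-1$. There are $2^{kd}-1$ such wavelets.

Let $f\in L_1$ and $\lambda>0$. Only finitely many coefficients of $f$ exceed $\lambda$ in modulus. Choose a positive multiple $j_0$ of $k$ that is larger than all their levels, and put $u_{j_0}:=P_{j_0}f$. Perform Steps 1)--3) for $j=j_0-k,\ j_0-2k,\dots,0$, and then perform Step 4).

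\begin{itemize}
\item[1)] Write
\[
D_j:=u_{j+k}-P_ju_{j+k}=\sum_{J\in\D_{j+k}}a_J\varphi_J .
\]
Call $I\in\D_j$ \textit{active} if $|c_\alpha(D_j)|>\lambda$ for some wavelet $\psi_\alpha$ attached to $I$.
\item[2)] For each active $I\in\D_j$, let $J_I$ maximize $|a_J|$ among the cubes $J\in\D_{j+k}$ with $\rho(x_J,x_I)\le3A2^{-j}$. Ties are broken by any fixed rule. With $\sgn0:=1$, put
\[
\varepsilon_I:=\sgn\sum\bigl\{a_J:\ J\in\D_{j+k},\ \rho(x_J,x_{J_I})\le2A2^{-j-k}\bigr\}.
\]
\item[3)] Put
\[
\nu_j:=s\lambda\sum_{I\in\D_j\text{ active}}\varepsilon_I\varphi_{J_I},\qquad u_j:=P_j(u_{j+k}-\nu_j).
\]
\item[4)] Put $f_\lambda:=u_0+\sum_jD_j+(f-P_{j_0}f)$, and let
\[
T_\lambda f:=\sum_{|c_\alpha(f_\lambda)|>\lambda}c_\alpha(f_\lambda)\psi_\alpha .
\]
Denote by $N(f,\lambda)$ the number of terms in this sum.
\end{itemize}

The result does not depend on $j_0$, and there are finitely many active cubes. Each active cube contributes at least one and fewer than $2^{kd}$ terms to $T_\lambda f$. Since $u_j+D_j=u_{j+k}-P_j\nu_j$, we have $f_\lambda=f-\sum_jP_j\nu_j$. Therefore
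\begin{equation}\label{eq:residual}
\|f-f_\lambda\|\le C\lambda N(f,\lambda),\qquad \sup_\alpha|c_\alpha(f_\lambda-T_\lambda f)|\le\lambda .
\end{equation}

\begin{remark}
With $s=0$ we would get ordinary thresholding. The corrections add a bounded number of operations for each active cube to the fast wavelet transform. So, for data given by $n$ samples on a uniform grid in the unit cube, $T_\lambda f$ is computed in $O(n)$ operations.
\end{remark}

To work with a budget of $M$ terms, let $\lambda$ decrease through the integer powers of $2$. For large $\lambda$ we have $N(f,\lambda)=0$. Put $G_M(f):=T_\lambda f$, where $\lambda$ is the first value with $N(f,\lambda/2)>M$. If there is no such value, put $G_M(f):=f$.

\begin{theoremintro}
In each of the cases {\rm(H)} and {\rm(W)} there are $k$, $s$ and $C$, depending only on the wavelet system, such that for all $f\in L_1(\Omega)$, $\lambda>0$ and $m\ge0$,
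\begin{equation}\label{eq:main}
\|f-T_\lambda f\|+\lambda N(f,\lambda)\le C\bigl(\sigma_m(f)+\lambda m\bigr).
\end{equation}
Moreover, $G_M(f)\in\Sigma_M$, and
\begin{equation}\label{eq:lebesgue}
\|f-G_M(f)\|\le3C\sigma_m(f)\qquad\text{whenever } M\ge2Cm .
\end{equation}
In particular, $\|G_M(f)\|\le(3C+1)\|f\|$ and $G_M(f)\to f$.
\end{theoremintro}

Below, $C$ denotes constants that depend only on the system, and $C_R$ may depend also on $R$.

\section{Collections of Dyadic Cubes}

We begin with a finite set of points. The proof uses the well-known farthest-point ordering.

\begin{lemma}\label{lem:points}
Let $Z\subset\Omega$ be finite and let $R\ge1$. There are at most $C_R\,\#Z$ dyadic cubes $I$ for which $Z\cap B(x_I,R\ell(I))$ has diameter at least $\ell(I)/R$.
\end{lemma}

\begin{proof}
Choose any $z_1\in Z$ and put $r_1:=\infty$. Inductively, let $z_n$ be a point of $Z$ farthest from $\{z_1,\dots,z_{n-1}\}$, and let $r_n$ be its distance from this set. The sequence $(r_n)$ is nonincreasing. For $r>0$, every point of $Z$ is within distance $r$ of $Z(r):=\{z_n:r_n>r\}$.

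Let $I$ be one of the cubes to be counted, and put $\ell:=\ell(I)$ and $r:=\ell/(3R)$. Take two points of $Z\cap B(x_I,R\ell)$ at distance at least $3r$. They are within distance $r$ of two distinct points $z_a,z_b\in Z(r)$, say with $a<b$. Hence
\[
\frac{\ell}{3R}<r_b\le\rho(z_a,z_b)\le3R\ell,\qquad \rho(z_b,x_I)\le2R\ell .
\]
For a given $b$, at most $C_R$ cubes satisfy these inequalities.
\end{proof}

\begin{lemma}\label{lem:concentration}
Let $0\le W\in L_1$, $R\ge1$ and $\eta>0$. For all but at most $C_R\|W\|/\eta$ dyadic cubes $I$ there is $z\in\Omega$ such that
\begin{equation}\label{eq:conc}
\int_{B(x_I,R\ell(I))}\Bigl(\frac{\rho(x,z)}{\ell(I)}\Bigr)^{\gamma}W(x)\,dx\le\eta .
\end{equation}
\end{lemma}

\begin{proof}
For $n\ge0$ put $\eta_n:=c\eta2^{n\gamma/2}$, where $c>0$ is chosen at the end. Call a dyadic cube \textit{$n$-heavy} if the integral of $W$ over it exceeds $\eta_n$. Every $n$-heavy cube contains a minimal one, and the minimal ones are disjoint. Choosing a point in each minimal one, we get a set $Z_n$ that meets every $n$-heavy cube, with $\#Z_n\le\|W\|/\eta_n$.

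Let $\mathcal Q_n$ be the set of cubes counted in Lemma~\ref{lem:points} for $Z_n$ and the parameter $4R$. Call $I\in\D_j$ \textit{exceptional} if, for some $n\ge0$, a cube of $\mathcal Q_n\cap\D_{j+n}$ meets $B(x_I,4R2^{-j})$. Each pair $(n,Q)$ with $Q\in\mathcal Q_n$ makes at most $C_R$ cubes exceptional. So the number of exceptional cubes is at most
\[
C_R\sum_{n\ge0}\frac{\|W\|}{\eta_n}\le \frac{C_R\|W\|}{c\eta}.
\]

Suppose that $I\in\D_j$ is not exceptional, and put $r_n:=R2^{-j-n}$. We construct balls $B_n=B(z_n,r_n)$ with $z_0=x_I$ and $\rho(z_{n+1},z_n)\le2r_n$. Given $B_n$, consider the cubes of $\D_{j+n+3}$ that meet it. There are at most $C_R$ of them, and their diameters are at most $r_n/8$. If none is $n$-heavy, we stop; in this case $\int_{B_n}W\le C_R\eta_n$.

Otherwise, let $z_{n+1}$ be a point of $Z_n$ in one of the $n$-heavy ones. Since $\rho(z_n,x_I)\le4R2^{-j}$, the cube of $\D_{j+n}$ containing $z_n$ is not in $\mathcal Q_n$. Hence $Z_n\cap B(z_n,2r_n)$ has diameter less than $r_n/4$. It follows that all the $n$-heavy cubes under consideration lie in $B_{n+1}$, and so
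\[
\int_{B_n\setminus B_{n+1}}W\le C_R\eta_n .
\]

The construction stops, because $\eta_n\to\infty$. Let $z$ be the last center. Then $\rho(x,z)\le5r_n$ for $x\in B_n$. The last ball and the sets $B_n\setminus B_{n+1}$ cover $B_0$. So the integral in \eqref{eq:conc} is at most
\[
\sum_{n\ge0}(5R2^{-n})^\gamma C_R\eta_n\le C_R\,c\eta .
\]
The constant here does not depend on $c$, and we choose $c$ so that the right side is at most $\eta$.
\end{proof}

\section{Coefficient Estimates and the First Key Lemma}

For $I\in\D_j$ put $U_I:=B(x_I,8A2^{-j})$.

\begin{definition}
A function $W\ge0$ is \textit{$\eta$-concentrated at $I\in\D_j$}, with \textit{center} $z$, if
\[
\int_{U_I}\bigl(2^{j+k}\rho(x,z)\bigr)^\gamma W(x)\,dx\le\eta .
\]
The cube $I$ is \textit{free} for $g\in\Sigma_m$ if every wavelet of level $j,\dots,j+k-1$ that occurs in $g$ vanishes on $U_I$.
\end{definition}

\begin{lemma}\label{lem:spike}
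Suppose that $|w|\le W\in L_1$ and that $W$ is $\eta$-concentrated at $I\in\D_j$ with center $z$. Put $\mu:=\int_{U_I}w$, and write $(P_{j+k}-P_j)w=\sum_{J\in\D_{j+k}}b_J\varphi_J$.
\begin{itemize}
\item[a)] If $\tilde u$ is a dual scaling function or dual wavelet of level at most $j+k$ that vanishes outside $U_I$, then
\[
|\langle w,\tilde u\rangle-\mu\tilde u(z)|\le A\eta .
\]
\item[b)] If $J\in\D_{j+k}$ and $\rho(x_J,x_I)\le5A2^{-j}$, then
\[
|b_J-\mu\tphi_J(z)|\le C_0\bigl(\eta+2^{-kd}|\mu|\bigr),
\]
where $C_0\ge1$ depends only on $A$ and $d$.
\end{itemize}
\end{lemma}

\begin{proof}
For a), apply \eqref{eq:size} to $\int_{U_I}w(x)(\tilde u(x)-\tilde u(z))\,dx$. For b), note that
\[
b_J=\langle w,\tphi_J\rangle-\sum_{Q\in\D_j}\langle w,\tphi_Q\rangle\langle\varphi_Q,\tphi_J\rangle .
\]
Only the cubes $Q$ with $\rho(x_Q,x_J)\le2A2^{-j}$ contribute, and there are at most $(4A+2)^d$ of them. For these cubes $\tphi_Q$ vanishes outside $U_I$, so $|\langle w,\tphi_Q\rangle|\le A(|\mu|+\eta)$ by a). Also $|\langle\varphi_Q,\tphi_J\rangle|\le A^2(2A)^d2^{-kd}$. It remains to apply a) to $\tphi_J$.
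\end{proof}

Put $L:=(4A+2)^d$. \textit{From now on $k$ is a fixed integer such that}
\begin{equation}\label{eq:k}
C_02^{-kd}\le\frac1{8L},\qquad 8dA^22^{-k}\le1 .
\end{equation}
By \eqref{eq:unity}, for every $z$ and $j$ there is $J^*\in\D_{j+k}$ with
\begin{equation}\label{eq:Jstar}
\tphi_{J^*}(z)\ge\frac1L,\qquad \rho(x_{J^*},z)\le A2^{-j-k}.
\end{equation}
A single wavelet prevents at most $C$ cubes from being free. Together with Lemma~\ref{lem:concentration}, this gives the following count.

\begin{lemma}\label{lem:bad}
Let $g\in\Sigma_m$, $0\le W\in L_1$ and $\eta>0$. All but at most $C(m+\|W\|/\eta)$ dyadic cubes $I$ are free for $g$ and such that $W$ is $\eta$-concentrated at $I$. \qed
\end{lemma}

We can now prove the first key lemma.

\begin{lemma}\label{lem:key1}
Let $g\in\Sigma_m$, $w\in L_1$ and $\lambda>0$. If $|c_\alpha(g-w)|\le\lambda$ for all $\alpha$, then
\[
\|g\|\le C\bigl(\|w\|+\lambda m\bigr).
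\]
\end{lemma}

\begin{proof}
Call a cube \textit{good} if it is free for $g$ and $|w|$ is $\lambda$-concentrated at it, and \textit{bad} otherwise. By Lemma~\ref{lem:bad} there are at most $C(m+\|w\|/\lambda)$ bad cubes. We claim that
\begin{equation}\label{eq:good}
|P_jg|\le C\lambda2^{jd}\quad\text{on every good cube } I\in\D_j .
\end{equation}
Summing over the levels gives $|P_j(g-w)|\le C\lambda2^{jd}$ everywhere, so it suffices to estimate $P_jw$ on $I$. We use the notation of Lemma~\ref{lem:spike}, with $W=|w|$ and $\eta=\lambda$. Let $Q\in\D_j$ be such that $\varphi_Q$ does not vanish on $I$. Then $\tphi_Q$ vanishes outside $B(x_I,3A2^{-j})$, and
\[
|\langle w,\tphi_Q\rangle|\le|\mu\tphi_Q(z)|+A\lambda .
\]
We must show that $|\mu\tphi_Q(z)|\le C\lambda$. This is clear if $\rho(z,x_I)>3A2^{-j}$.

Suppose that $\rho(z,x_I)\le3A2^{-j}$, and take $J^*$ from \eqref{eq:Jstar}. Since $I$ is free for $g$, we have $|c_\alpha(w)|\le\lambda$ for all wavelets of level $j,\dots,j+k-1$ that do not vanish on $U_I$. Hence $|(P_{j+k}-P_j)w|\le C\lambda2^{jd}$ on $U_I$, and so $|b_{J^*}|\le C\lambda$. By Lemma~\ref{lem:spike}\,b) and \eqref{eq:k},
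\[
\frac{|\mu|}{L}\le|b_{J^*}|+C_0\lambda+\frac{|\mu|}{8L}.
\]
Thus $|\mu|\le C\lambda$, and \eqref{eq:good} follows.

For $x\in\Omega$, let $j$ be the least level such that all cubes of level at least $j$ containing $x$ are good. Every wavelet of level at least $j$ that occurs in $g$ vanishes at $x$, so $g(x)=P_jg(x)$. If $j>0$, then the cube of level $j-1$ containing $x$ is bad. Hence \eqref{eq:good} gives, almost everywhere,
\[
|g|\le|P_0g|+C\lambda\sum_{I\text{ bad}}\ell(I)^{-d}\chi_I .
\]
Finally, $P_0g$ has at most $m$ terms and $\sum_{I\in\D_0}|\langle w,\tphi_I\rangle|\le C\|w\|$. So $\|P_0g\|\le C(\|w\|+\lambda m)$, and integration completes the proof.
\end{proof}

\section{The Second Key Lemma}

In this section $f=g+w$, where $g\in\Sigma_m$, and we run the algorithm on $f$ with threshold $\lambda$. The letters $i$ and $j$ denote multiples of $k$. Until $s$ is fixed, the constants do not depend on $s$. Let $n$ be the total number of active cubes, and put
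\[
w_j:=w-\sum_{j\le i<j_0}\nu_i,\qquad W:=|w|+s\lambda\sum_{I\text{ active}}|\varphi_{J_I}| .
\]
Then
\begin{equation}\label{eq:W}
|w_j|\le W,\qquad \|W\|\le\|w\|+As\lambda n .
\end{equation}
By downward induction on $j$,
\begin{equation}\label{eq:state}
u_j=P_j(g+w_j),\qquad D_j=(P_{j+k}-P_j)(g+w_{j+k}).
\end{equation}

Put $\theta:=1/(16ALC_0)$. Call an active cube \textit{regular} if it is free for $g$ and $W$ is $\theta\lambda$-concentrated at it. Call the other active cubes \textit{irregular}, and let $n'$ be their number. Lemma~\ref{lem:bad} and \eqref{eq:W} give
\begin{equation}\label{eq:irregular}
n'\le C\bigl(m+\|w\|/\lambda+sn\bigr).
\end{equation}
At a regular cube, Step 2) finds the correct position and sign.

\begin{lemma}\label{lem:direction}
Let $I\in\D_j$ be regular, with center $z$, and let $\mu:=\int_{U_I}w_{j+k}$. Then
\[
|\mu|\ge\frac{\lambda}{2A},\qquad \rho(z,x_I)\le2A2^{-j},\qquad \varepsilon_I=\sgn\mu,
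\]
and $\varphi_{J_I}$ vanishes outside $B(z,2A2^{-j-k})$.
\end{lemma}

\begin{proof}
Since $I$ is free for $g$, \eqref{eq:state} shows that $D_j=(P_{j+k}-P_j)w_{j+k}$ on $U_I$. So we may apply Lemma~\ref{lem:spike} to $w_{j+k}$. For some wavelet $\psi_\alpha$ attached to $I$,
\[
\lambda<|c_\alpha(D_j)|\le|\mu\tpsi_\alpha(z)|+A\theta\lambda\le|\mu\tpsi_\alpha(z)|+\lambda/2 .
\]
This gives the first two assertions. By Lemma~\ref{lem:spike}\,b), \eqref{eq:k} and the choice of $\theta$,
\begin{equation}\label{eq:aJ}
|a_J-\mu\tphi_J(z)|\le\frac{|\mu|}{4L}\qquad\text{if }\rho(x_J,x_I)\le5A2^{-j}.
\end{equation}
The cube $J^*$ from \eqref{eq:Jstar} is one of the candidates in Step 2), and $|a_{J^*}|\ge3|\mu|/(4L)$. A candidate with $\tphi_J(z)=0$ has $|a_J|\le|\mu|/(4L)$, so it is not chosen. Therefore $\rho(x_{J_I},z)\le A2^{-j-k}$, which gives the last assertion.

It also follows that the sum defining $\varepsilon_I$ includes every $J$ with $\tphi_J(z)\ne0$. This sum has at most $L$ terms, and \eqref{eq:aJ} applies to each of them. By \eqref{eq:unity}, it differs from $\mu$ by at most $|\mu|/4$. Hence $\varepsilon_I=\sgn\mu$.
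\end{proof}

To measure the effect of the corrections, let $M_lv(x)$ be the average of $v$ over $B(x,2^{-l})$, for any integer $l\ge0$. The operator $M_l$ has a symmetric kernel and is a contraction on $L_1$ and $L_\infty$. Moreover,
\begin{equation}\label{eq:monotone}
\|M_lv\|\le\|M_{l+1}v\| .
\end{equation}
Indeed, in case (H) these operators are the dyadic conditional expectations. In case (W), $M_lv$ is an average of $2^d$ translates of $M_{l+1}v$.

\begin{lemma}\label{lem:potential}
Let $n_j$ and $n_j'$ be the numbers of regular and irregular cubes in $\D_j$. If $s$ is small enough, depending only on the system, then
\[
\|M_jw_j\|\le\|M_{j+k}w_{j+k}\|-\tfrac12s\lambda n_j+As\lambda n_j' .
\]
\end{lemma}

\begin{proof}
Let $\xi:=\sgn(M_jw_j)$. Since $w_j=w_{j+k}-\nu_j$, \eqref{eq:monotone} gives
\[
\|M_jw_j\|=\langle M_jw_j,\xi\rangle\le\|M_{j+k}w_{j+k}\|-s\lambda\sum_{I\in\D_j\text{ active}}\varepsilon_I\langle\varphi_{J_I},M_j\xi\rangle .
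\]
Each term of the sum has modulus at most $A$. So it suffices to show that the term of a regular cube $I$ is at least $1/2$.

Let $z$ and $\mu$ be as in Lemma~\ref{lem:direction}. Put $\kappa:=2A2^{-k}<1$ and
\[
B:=B(z,\kappa2^{-j}),\qquad E:=\{x:\ B\subset B(x,2^{-j})\}.
\]
If $x\in E$, then $B\subset B(x,2^{-j})\subset U_I$. Since $2^{j+k}\rho(\cdot,z)\ge1$ outside $B$, we have $\int_{U_I\setminus B}W\le\theta\lambda$. Only boundedly many terms of $\nu_j$ are nonzero on $B(x,2^{-j})$. Hence, if $s$ is small enough,
\[
\Bigl|\int_{B(x,2^{-j})}w_j-\mu\Bigr|\le\theta\lambda+Cs\lambda<\frac{\lambda}{2A}\le|\mu| .
\]
Thus $\xi=\varepsilon_I$ on $E$.

Let $y\in B$. Then $E\subset B(y,2^{-j})$. In case (H) these two sets are equal, and in case (W) we have $E=B(z,(1-\kappa)2^{-j})$. In both cases $E$ fills at least a fraction $1-d\kappa$ of $B(y,2^{-j})$. Therefore $|M_j\xi(y)-\varepsilon_I|\le2d\kappa$. The function $\varphi_{J_I}$ vanishes outside $B$ and has integral $1$, so \eqref{eq:k} gives
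\[
\varepsilon_I\langle\varphi_{J_I},M_j\xi\rangle\ge1-2d\kappa A\ge\tfrac12 .\qedhere
\]
\end{proof}

The second key lemma now follows by summing over the levels.

\begin{lemma}\label{lem:key2}
There is $s>0$, depending only on the system, such that
\[
\lambda N(f,\lambda)\le C\bigl(\|f-g\|+\lambda m\bigr)
\]
for all $f\in L_1$, $g\in\Sigma_m$ and $\lambda>0$.
\end{lemma}

\begin{proof}
Since $\|M_{j_0}w_{j_0}\|\le\|w\|$, summing the inequalities of Lemma~\ref{lem:potential} gives
\[
\tfrac12s\lambda(n-n')\le\|w\|+As\lambda n' .
\]
Combining this with \eqref{eq:irregular}, we get
\[
n\le\frac{2\|w\|}{s\lambda}+C_1\Bigl(m+\frac{\|w\|}{\lambda}+sn\Bigr),
\]
where $C_1$ does not depend on $s$. Fix $s$ so that Lemma~\ref{lem:potential} applies and $C_1s\le1/2$. As $n$ is finite, we conclude that $n\le C(m+\|w\|/\lambda)$.

The number of wavelets in $T_\lambda f$ is at most $2^{kd}n$. The remaining terms come from $u_0=P_0(g+w_0)$. Since $\sum_{I\in\D_0}|\langle w_0,\tphi_I\rangle|\le C\|W\|$, there are at most $m+C\|W\|/\lambda$ of them. Now apply \eqref{eq:W}.
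\end{proof}

\section{Main Results}

\begin{proof}[Proof of the Main Theorem]
Let $k$ satisfy \eqref{eq:k}, and let $s$ be given by Lemma~\ref{lem:key2}. Take $g\in\Sigma_m$, and write $N:=N(f,\lambda)$. The function $g-T_\lambda f$ belongs to $\Sigma_{m+N}$, and
\[
(g-T_\lambda f)-(g-f_\lambda)=f_\lambda-T_\lambda f
\]
has coefficients bounded by $\lambda$. By Lemma~\ref{lem:key1} and \eqref{eq:residual},
\[
\|g-T_\lambda f\|\le C\bigl(\|g-f_\lambda\|+\lambda(m+N)\bigr)\le C\bigl(\|f-g\|+\lambda m+\lambda N\bigr).
\]
We estimate $\lambda N$ by Lemma~\ref{lem:key2}, use the triangle inequality, and take the infimum over $g$. This proves \eqref{eq:main}. Since $\sigma_m(f)\to0$, it follows that $T_\lambda f\to f$ as $\lambda\to0$.

If $N(f,\lambda)\le M$ for all dyadic $\lambda$, then $f$ is a limit of elements of $\Sigma_M$. So $G_M(f)=f\in\Sigma_M$. Otherwise $G_M(f)=T_\lambda f$, where $N(f,\lambda)\le M<N(f,\lambda/2)$. Let $C$ be the constant in \eqref{eq:main}, and let $M\ge2Cm$. Then
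\[
M<\frac{2C\sigma_m(f)}{\lambda}+Cm\le\frac{2C\sigma_m(f)}{\lambda}+\frac M2 .
\]
Hence $\lambda m\le\lambda M/(2C)\le2\sigma_m(f)$, and \eqref{eq:lebesgue} follows from \eqref{eq:main}.
\end{proof}

For $\beta>0$ and $0<q\le\infty$, the \textit{approximation space} $\mathcal A^\beta_q$ consists of the functions $f\in L_1$ for which
\[
\|f\|_{\mathcal A^\beta_q}:=\bigl\|\bigl(2^{n\beta}\sigma_{2^n-1}(f)\bigr)_{n\ge0}\bigr\|_{\ell_q}<\infty .
\]
We write $\asymp$ for equivalence up to constants that depend only on $\beta$, $q$ and the system.

\begin{corollary}\label{cor:spaces}
Let $\beta>0$, $0<q\le\infty$ and $1/\tau=\beta+1$. Then, for all $f\in L_1$,
\[
\|f\|_{\mathcal A^\beta_q}\asymp\bigl\|\bigl(2^{-i}N(f,2^{-i})^{1/\tau}\bigr)_{i\in\mathbb Z}\bigr\|_{\ell_q}.
\]
In particular, $\sigma_m(f)=O(m^{-\beta})$ if and only if $N(f,\lambda)=O(\lambda^{-\tau})$ as $\lambda\to0$.
\end{corollary}

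\begin{proof}
Put $K(\lambda):=\inf_{m\ge0}(\sigma_m(f)+\lambda m)$. The function $T_{\lambda/2}f-T_\lambda f$ differs from $f_{\lambda/2}-f_\lambda$ by a function whose coefficients are bounded by $2\lambda$. So Lemma~\ref{lem:key1} and \eqref{eq:residual} give
\[
\|T_{\lambda/2}f-T_\lambda f\|\le C\lambda\bigl(N(f,\lambda)+N(f,\lambda/2)\bigr).
\]
Summing these estimates over the thresholds $2^{-i}\lambda$, and using \eqref{eq:main}, we obtain
\begin{equation}\label{eq:K}
C^{-1}\lambda N(f,\lambda)\le K(\lambda)\le C\sum_{i\ge0}2^{-i}\lambda N(f,2^{-i}\lambda).
\end{equation}
The theorem of Peetre and Sparr \cite[Theorem~7.1.7]{BL}, which relates approximation errors to $K$-functionals, states in our notation that
\[
\|f\|_{\mathcal A^\beta_q}^{\tau}\asymp\bigl\|\bigl(\lambda^{\tau-1}K(\lambda)\bigr)_{\lambda\in2^{\mathbb Z}}\bigr\|_{\ell_{q/\tau}} .
\]
Since $\tau<1$, convolution with $(2^{-i(1-\tau)})_{i\ge0}$ is bounded on $\ell_{q/\tau}$. So \eqref{eq:K} allows us to replace $\lambda^{\tau-1}K(\lambda)$ by $\lambda^\tau N(f,\lambda)$. The last assertion is the case $q=\infty$, with \eqref{eq:K} covering the non-dyadic values of $\lambda$.
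\end{proof}

\section{Algorithms without Correction}

The examples in this section are built from a spike at a point $x$. In case (W) we take $x$ to be \textit{periodic}, meaning that $(2^p-1)x\in\mathbb Z^d$ for some $p\ge1$. Such points are dense. In case (H) we take $x=0$ and $p=1$, and use only wavelets whose cubes contain $0$. Put
\[
\delta_N:=\sum_{J\in\D_N}\tphi_J(x)\varphi_J .
\]
Then $\|\delta_N\|\le C$. Also, $c_\alpha(\delta_N)=\tpsi_\alpha(x)$ for the wavelets of level less than $N$, and $c_\alpha(\delta_N)=0$ for the other wavelets.

For a function $\zeta$ and $i\ge0$, put $\zeta_i(y):=\zeta(x+2^{ip}(y-x))$. If $\zeta=\tpsi_\alpha$ is a dual wavelet, then $\zeta_i$ is again a dual wavelet. We denote its index by $\alpha(i)$. Note that $\tpsi_{\alpha(i)}(x)=\tpsi_\alpha(x)$.

Suppose that $\zeta$ is a finite linear combination of dual wavelets and that $\zeta(x)=0$. By \eqref{eq:size}, $|\zeta_i(y)|$ is at most a fixed multiple of $(2^{ip}\rho(x,y))^\gamma$, and it is zero once $2^{ip}\rho(x,y)$ is large. Hence $\sum_i|\zeta_i|$ is bounded by a constant $B_\zeta$, and
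\begin{equation}\label{eq:test}
\sum_{i\ge0}|\langle F,\zeta_i\rangle|\le B_\zeta\|F\|\qquad(F\in L_1).
\end{equation}

\begin{theorem}\label{thm:diverge}
In case {\rm(W)} there is $f\in L_1(\mathbb R^d)$ for which the approximants of every WTGA, with every weakness parameter, are unbounded.
\end{theorem}

\begin{proof}
Fix $n\ge1$, and let $H:=\max|\tpsi^{(1)}|$. By continuity and compact support, the open sets
\[
V:=\{|\tpsi^{(1)}|>H/2\},\qquad V':=\{0<|\tpsi^{(1)}|<H/(2n)\}
\]
are nonempty. For suitable $j\ge0$ and $v\in\mathbb Z^d$, the set $2^{-j}(V+v)$ meets $V'$. Choose a periodic point $x$ in the intersection. We obtain two dual wavelets whose values $a:=\tpsi_\alpha(x)$ and $b:=\tpsi_{\alpha'}(x)$ satisfy $0<|b|<|a|/n$. The function $\zeta:=\tpsi_\alpha/a-\tpsi_{\alpha'}/b$ vanishes at $x$. Choose an integer $r\ge n2^nB_\zeta$, and then $N$ larger than the levels of $\alpha(i)$ and $\alpha'(i)$ for all $i<r$. Put $F_n:=2^{-n}\delta_N$.

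Each $F_n$ has finitely many nonzero coefficients. Translate the functions $F_n$, together with the objects used to define them, by integer vectors so that no two of them use the same basis element. Let $f:=\sum_nF_n$.

Consider a WTGA for $f$ with weakness parameter $t$, and let $n\ge1/t$. Let $\Lambda_m$ be the first set that contains all indices with coefficients of modulus at least $2^{-n}|a|$. It exists by \eqref{eq:weak}, because only finitely many coefficients have modulus at least $t2^{-n}|a|$. Applying \eqref{eq:weak} to $\Lambda_{m-1}$, we see that all coefficients selected up to step $m$ have modulus at least $t2^{-n}|a|>2^{-n}|b|$. So for $i<r$ we have $\alpha(i)\in\Lambda_m$ and $\alpha'(i)\notin\Lambda_m$. The $m$th approximant $F$ therefore satisfies $\langle F,\zeta_i\rangle=2^{-n}$ for $i<r$. By \eqref{eq:test}, $\|F\|\ge n$.
\end{proof}

For the Haar basis a convergent WTGA exists \cite{DGK}. However, the next theorem shows that even there \eqref{eq:intro} cannot be obtained by keeping the original coefficients. Nor can it be obtained by selecting the terms according to the size of those coefficients.

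\begin{theorem}\label{thm:necessary}
Let $R\ge1$ be an integer and let $0<t\le1$. In each of the cases {\rm(H)} and {\rm(W)} the following hold.
\begin{itemize}
\item[a)] There are $f$ and $m$ such that, for every set $\Lambda$ of at most $Rm$ indices,
\[
\Bigl\|f-\sum_{\alpha\in\Lambda}c_\alpha(f)\psi_\alpha\Bigr\|>R\sigma_m(f).
\]
\item[b)] There are $f$ and $m$ such that $\|f-g\|>R\sigma_m(f)$ whenever $\Lambda$ satisfies \eqref{eq:weak}, $\#\Lambda\le Rm$, and $g\in\operatorname{span}\{\psi_\alpha:\alpha\in\Lambda\}$.
\end{itemize}
\end{theorem}

\begin{proof}
Fix $x$ as above and a dual wavelet with $a:=\tpsi_\alpha(x)\ne0$. Divide the indices $\alpha(i)$, $0\le i<2Rm$, into $m$ consecutive blocks of length $2R$. Let $N$ exceed all their levels. In both parts $f-\delta_N\in\Sigma_m$, so $\sigma_m(f)\le C$. It is therefore enough to show that the errors tend to infinity with $m$.

a) Mark the first index of each block. Let $f$ be $\delta_N$ plus $A(m+1)$ times the sum of the marked wavelets, and let $F$ be the residual corresponding to $\Lambda$. If $\Lambda$ omits a marked index, then $F$ has a coefficient of modulus at least $Am$, so $\|F\|\ge m$. Otherwise, note that at most $m/2$ blocks lie entirely in $\Lambda$. Each of the other blocks contains indices $\alpha(i)\in\Lambda$ and $\alpha(i+1)\notin\Lambda$. For such $i$, and for $\zeta:=(\tpsi_{\alpha(1)}-\tpsi_\alpha)/a$, we have $\langle F,\zeta_i\rangle=1$. By \eqref{eq:test}, $\|F\|\ge m/(2B_\zeta)$.

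b) Choose wavelets $\psi_{\alpha_1},\dots,\psi_{\alpha_m}$ of level at least $N$ whose duals have disjoint supports, and put
\[
f:=\delta_N+\frac{t|a|}{2}\sum_{l=1}^m\psi_{\alpha_l}.
\]
The set $\Lambda$ omits one of the indices $\alpha(i)$, $i<2Rm$. By \eqref{eq:weak} it contains no $\alpha_l$. Pairing $f-g$ with $\sum_l\tpsi_{\alpha_l}$ gives $\|f-g\|\ge mt|a|/(2A)$.
\end{proof}

\begin{remark}
Corollary~\ref{cor:spaces} also fails if $N(f,\lambda)$ is replaced by the number of coefficients of $f$ that exceed $\lambda$. Indeed, $\delta_N\in\Sigma_{CN}$, so $\|\delta_N\|_{\mathcal A^\beta_q}=O(N^\beta)$. But for $x$ and $a$ as in the last proof, a fixed multiple of $N$ coefficients of $\delta_N$ are equal to $a$. The uncorrected count would therefore give at least order $N^{\beta+1}$.
\end{remark}

\end{document}
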